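\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\mathrm d}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bM}{\mathbf M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Total Variation Distance between Product Distributions: the Optimal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avital, Kontorovich, Vershynin and Zou showed that the total variation distance between two product measures is equivalent to a truncated square function of their midpoint scores. We prove that the optimal constants in this equivalence are $2-\sqrt2$ and $2$. The same constants are optimal for a proxy computed from one scalar equation. As an application, we find the best constant in the lower $L^1$ Marcinkiewicz--Zygmund inequality for independent centered random variables.
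\end{abstract}
\maketitle

\section{Main results}

The total variation distance between two product measures is $\#\mathsf P$-hard to compute~\cite{BGM}, although it admits efficient approximation algorithms~\cite{FGJW,FLL,ABG}. After the partial results of~\cite{Ktens,Khom}, formulas accurate up to universal factors were found by Avital, Kontorovich, Vershynin and Zou~\cite{AKVZ} for arbitrary marginals and, independently, by Smirnov~\cite{Smirnov} for Bernoulli marginals. Neither paper gives a numerical constant in its lower bound. Here we determine both optimal constants for the formula of~\cite{AKVZ}.

Let $P_i,Q_i$ be probability measures on a measurable space $\mathsf X_i$, for $i=1,\dots,n$, and let $M_i=(P_i+Q_i)/2$. Write $\bP,\bQ,\bM$ for the corresponding products, and $\TV(\bP,\bQ)=\sup_B|\bP(B)-\bQ(B)|$. As in~\cite{AKVZ}, the \emph{midpoint scores} are
\[
U_i:=\frac{\dd(P_i-Q_i)}{\dd(P_i+Q_i)}(X_i),\qquad (X_1,\dots,X_n)\sim\bM .
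\]
They are independent, centered, and take values in $[-1,1]$. The densities of $\bP$ and $\bQ$ with respect to $\bM$ are $\prod_i(1+U_i)$ and $\prod_i(1-U_i)$. Put
\[
A:=\E\Bigl(\sum_{i=1}^nU_i^2\Bigr)^{1/2}.
\]
Theorem~1.1 of~\cite{AKVZ} says that $\TV(\bP,\bQ)$ and $\min\{1,A\}$ agree up to a universal factor. Its sharp form is as follows.

\begin{theorem}\label{thm:score}
For all product measures $\bP,\bQ$,
\[
(2-\sqrt2)\min\{1,A\}\le\TV(\bP,\bQ)\le\min\{1,2A\}.
\]
Neither $2-\sqrt2$ nor $2$ can be improved, even for Bernoulli marginals.
\end{theorem}

In~\cite{AKVZ}, the quantity $A$ is then reduced to a scalar equation by Lata\l a's theorem~\cite{Latala}, at the price of further constants. With a different equation, the reduction costs nothing.

\begin{theorem}\label{thm:proxy}
Define
\[
\tau:=\inf\Bigl\{t>0:\ \sum_{i=1}^n\E\min\Bigl\{1,\frac{U_i^2}{t^2}\Bigr\}\le1\Bigr\},
\qquad
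K:=\tau+\sum_{i=1}^n\E(|U_i|-\tau)_+ .
\]
Then $A\le K$, and
\[
(2-\sqrt2)\min\{1,K\}\le\TV(\bP,\bQ)\le\min\{1,2K\}.
\]
Both constants are again optimal.
\end{theorem}

The proxy $K$ is the $L^1+L^2$ norm of the disjoint sum of the $U_i$, a quantity familiar from the work of Johnson and Schechtman~\cite{JS}.

Our lower bound follows the plan of Haagerup's proof of the sharp Khintchine inequality~\cite{Haagerup}: a Fourier formula, the weighted AM--GM inequality, and a separate argument for a dominant coordinate. Both bounds pass to the symmetric pair $P\otimes Q$, $Q\otimes P$, a device also used in~\cite{Smirnov}. The main new ingredient is Proposition~\ref{prop:one}, a sharp estimate for a single score with arbitrary asymmetric law.

\section{The proofs}

Throughout, we use the notation
\[
c:=2-\sqrt2,\qquad C(v):=1+\frac{1+2v}{2\sqrt2}.
\]
Note that
\begin{equation}\label{eq:C}
C(\tfrac12)=\frac1c,\qquad C(v)+C(1-v)=\frac2c,\qquad C(v)\ge1+\sqrt v .
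\end{equation}
Clipping each $U_i$ to $[-\tau,\tau]$ leaves a vector whose expected squared Euclidean norm is at most $\tau^2$. The part removed has expected $\ell^1$ norm $K-\tau$. Hence $A\le K$. The inequalities in both theorems therefore follow from
\begin{equation}\label{eq:goal}
c\min\{1,K\}\le\TV(\bP,\bQ)\le2A,
\end{equation}
which we prove in this section. The examples showing optimality are in Section~\ref{sec:sharp}.

\subsection{The upper bound}
By the triangle inequality and symmetry, it suffices to show that $\TV(\bP,\bM)\le A$. Let $U_i'$ be independent copies of the $U_i$, and set
\[
p_i=1+U_i,\quad q_i=1+U_i',\quad a_i=\frac{p_i+q_i}2,\quad v_i=\frac{p_i-q_i}{p_i+q_i}\qquad(0/0:=0).
\]
Then
\[
\TV(\bP,\bM)\le\TV(\bP\otimes\bM,\bM\otimes\bP)
=\E\Bigl[\prod_ia_i\cdot\frac12\Bigl|\prod_i(1+v_i)-\prod_i(1-v_i)\Bigr|\Bigr].
\]
Since $p_i$ and $q_i$ are exchangeable, we may attach independent random signs to the $v_i$. Averaged over the signs, the last factor is the TV distance between two Bernoulli products with Hellinger affinity $\prod_i\sqrt{1-v_i^2}$. By Cauchy--Schwarz it is at most $(1-\prod_i(1-v_i^2))^{1/2}\le(\sum_iv_i^2)^{1/2}$. Thus
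\[
\TV(\bP,\bM)\le\E\Bigl[\prod_ia_i\Bigl(\sum_iv_i^2\Bigr)^{1/2}\Bigr].
\]
We finish by replacing one coordinate at a time, using
\begin{equation}\label{eq:replace}
\E\,a_i\sqrt{s^2+v_i^2}\le\E\sqrt{s^2+U_i^2},\qquad s\ge0.
\end{equation}

To prove \eqref{eq:replace}, write its left side as $\E N(p_i,q_i)$, where
$N(p,q)=\frac12\sqrt{(1+s^2)(p+q)^2-4pq}$. By the binomial series,
\[
\tfrac12\sqrt{1+s^2}\,(p+q)-N(p,q)=\sum_{l\ge1}c_l\frac{(pq)^l}{(p+q)^{2l-1}},\qquad c_l>0.
\]
This kernel is positive semidefinite, because $(p+q)^{1-2l}$ is a positive mixture of the kernels $e^{-zp}e^{-zq}$. Test it on the law of $p_i$ minus the point mass at $1$. The linear term contributes nothing, and we get
\[
\E N(p_i,q_i)\le2\E N(p_i,1)-N(1,1)=\E\sqrt{s^2(2+U_i)^2+U_i^2}-s.
\]
The last square root is at most $\sqrt{s^2+U_i^2}+s(1+U_i)$, and $\E U_i=0$. This gives \eqref{eq:replace}. \qed

\subsection{The lower bound: reduction to one coordinate}
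Let $\nu(\dd\xi)=\dd\xi/(2\pi(\xi^2+\frac14))$, so that $\int e^{\mathrm i\xi z}\,\nu(\dd\xi)=e^{-|z|/2}$. For a centered random variable $U\in[-1,1]$ and $r\ge1$, define
\[
\varphi_U(\xi):=\E\bigl[\sqrt{1-U^2}\,e^{\mathrm i\xi\lambda(U)}\bigr],
\qquad
D_r(U):=\int\bigl(1-|\varphi_U|^{2r}\bigr)\,\dd\nu,
\]
where $\lambda(u)=\log\frac{1+u}{1-u}$, and the integrand of $\varphi_U$ is zero when $|U|=1$. The function $\varphi_U$ is the Hellinger transform~\cite{LY} on the line $\frac12+\mathrm i\xi$. The identity $\min\{p,q\}=\sqrt{pq}\,e^{-|\log(p/q)|/2}$, used for this problem in~\cite{Ktens}, yields
\[
1-\TV(\bP,\bQ)=\int\prod_i\varphi_{U_i}\,\dd\nu\le\int\prod_i|\varphi_{U_i}|\,\dd\nu .
\]
By the weighted AM--GM inequality,
\begin{equation}\label{eq:amgm}
\TV(\bP,\bQ)\ge\sum_i\frac{D_{r_i}(U_i)}{2r_i}
\qquad\text{whenever}\quad\sum_i\frac1{2r_i}\le1 .
\end{equation}

\begin{proposition}\label{prop:one}
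Let $U\in[-1,1]$ be centered and not almost surely zero. Let $0<t\le1$, let $Y$ be $U/t$ clipped to $[-1,1]$, and put $w=\E Y^2$, $k=\E UY$.
\begin{enumerate}
\item[(a)] If $r\ge1$ and $rw\le\frac12$, then $D_r(U)/(2r)\ge k/C(rw)$.
\item[(b)] If $w\ge\frac12$ and $\delta=c(1+\sqrt w)-1$, then $\delta\,\E|U|+\frac12(1-\delta)D_1(U)\ge ck$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of the lower bound in \eqref{eq:goal}, assuming Proposition~\ref{prop:one}]
Discard the coordinates with $U_i=0$ almost surely. Let $w_i,k_i$ be the quantities associated with $U_i$ and a common $t\in(0,1]$. We claim that
\begin{equation}\label{eq:claim}
\sum_iw_i\le1\quad\Longrightarrow\quad\TV(\bP,\bQ)\ge c\sum_ik_i .
\end{equation}

\emph{No dominant coordinate.} If all $w_i\le\frac12$, apply \eqref{eq:amgm} and (a) with $r_i=1/(2w_i)$.

\emph{A dominant coordinate.} Suppose that $w_1>\frac12$, and put $v=1-w_1$. Take $r_1=1$ and $r_i=v/w_i\ge1$ for $i\ge2$. Then \eqref{eq:amgm} and (a) give
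\[
\TV(\bP,\bQ)\ge\frac12D_1(U_1)+\frac1{C(v)}\sum_{i\ge2}k_i .
\]
Also $\TV(\bP,\bQ)\ge\TV(P_1,Q_1)=\E|U_1|$. Average these two bounds with weights $1-\delta$ and $\delta$, where $\delta=c(1+\sqrt{w_1})-1$. By \eqref{eq:C}, $1-\delta\ge cC(v)$, so (b) completes the proof of \eqref{eq:claim}.

Now $k_i=tw_i+\E(|U_i|-t)_+$. If $0<\tau\le1$, take $t=\tau$. Then $\sum_iw_i=1$ and $\sum_ik_i=K$. If $\tau=0$, let $t\downarrow0$ in \eqref{eq:claim}. If $\tau>1$, then $\sum_i\E U_i^2=\tau^2$. In that case, replace each observation, independently with probability $1-1/\tau$, by a fresh sample from $M_i$. This does not increase the TV distance, and it changes the scores to $U_i/\tau$. Then \eqref{eq:claim} with $t=1$ gives $\TV(\bP,\bQ)\ge c$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:one}. We fix $U$ and write $D_r=D_r(U)$.

\subsection{Symmetrization}
Let $U'$ be an independent copy of $U$. Define
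\[
V:=\frac{U-U'}{1-UU'}\quad(0/0:=0),\qquad \Et F:=\E[(1-UU')F].
\]
Here $\Et$ is the expectation under a probability measure, and $|V|\le1$. We have $\lambda(V)=\lambda(U)-\lambda(U')$ and $(1-UU')^2(1-V^2)=(1-U^2)(1-U'^2)$. Consequently,
\begin{equation}\label{eq:psi}
1-|\varphi_U|^2=\Et\,\psi_{|V|},\qquad\text{where}\quad\psi_v(\xi):=1-\sqrt{1-v^2}\cos(\xi\lambda(v)),\quad\psi_1:=1.
\end{equation}
Since $\int\psi_v\,\dd\nu=v$, we get $D_1=\Et|V|$. For general $r$, put
\[
\rho:=\E U^2,\qquad
\kappa=\kappa(r):=\min\Bigl\{r-1,\frac{8r-7}{12}\Bigr\},\qquad
x_r:=1-\Bigl(1-\frac1{2r}\Bigr)^2 .
\]
The two terms in the minimum coincide at $r=5/4$.

\begin{lemma}\label{lem:sym}
Let $r\ge1$.
\begin{enumerate}
\item[(i)] $D_r\ge\min\{\frac23,\,1-e^{-2r\rho}\}$.
\item[(ii)] Suppose $\rho\le1/(2r)$. If $W$ is a function of $(U,U')$ with $|W|\le1$ and $x:=\Et W^2\le x_r$, then
$r\,\Et VW\le(1+\kappa x)D_r$.
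\end{enumerate}
\end{lemma}

\begin{proof}
Write $g_r(z)=1-(1-z)_+^r$. For a function $g$ and $x>0$, set
\[
\Gamma_g(x):=\inf_{0\le d<1}\frac12\Bigl[g\Bigl(\frac x{1+d}\Bigr)+g\Bigl(\frac x{1-d}\Bigr)\Bigr].
\]

\emph{Step 1: averaging.} Let $g\ge0$ be concave on $[0,\infty)$, with $g\le g_r$ on $[0,1]$. Let $|V|\le W\le1$ and $x=\Et W^2$. We claim that
\begin{equation}\label{eq:avg}
D_r\ge\frac{\Gamma_g(x)}x\,\Et|V|W\qquad\text{if $W=|V|$ or if $g(z)/z$ is convex.}
\end{equation}
Put $J(v,\varepsilon)=\int g(\varepsilon\psi_v)\,\dd\nu$. By \eqref{eq:psi} and Jensen's inequality with the probability density $W^2/x$,
\[
D_r\ge\int g(\Et\psi_{|V|})\,\dd\nu\ge\Et\Bigl[\frac{W^2}x\,J\Bigl(|V|,\frac x{W^2}\Bigr)\Bigr].
\]
Let $0<v<1$ and $a=\sqrt{1-v^2}$. Under $\nu$, the angle $\xi\lambda(v)$ modulo $2\pi$ has Fourier coefficients $(\frac{1-v}{1+v})^{|l|/2}$. Its density with respect to $\dd\vartheta/2\pi$ is therefore the Poisson kernel $v/(1-a\cos\vartheta)$. Hence
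\[
J(v,\varepsilon)=\frac v\pi\int_0^\pi\frac{g(\varepsilon(1-a\cos\vartheta))}{1-a\cos\vartheta}\,\dd\vartheta
=\frac1\pi\int_0^\pi g\Bigl(\frac{\varepsilon v^2}{1+a\cos\omega}\Bigr)\dd\omega ,
\]
by the substitution $1+a\cos\omega=v^2/(1-a\cos\vartheta)$. Both formulas are trivial for $v=1$. If $g(z)/z$ is convex, the first formula shows that $J(v,\varepsilon)/v$ is nondecreasing in $a$. Thus, under either hypothesis, $J(|V|,\varepsilon)\ge(|V|/W)J(W,\varepsilon)$. The second formula gives $J(W,x/W^2)\ge\Gamma_g(x)$, and \eqref{eq:avg} follows.

\emph{Step 2: proof of (i).} For $0<x\le1$,
\begin{equation}\label{eq:Gamma}
\Gamma_{g_r}(x)=\min\Bigl\{g_r(x),\frac{1+g_r(x/2)}2\Bigr\}.
\end{equation}
Indeed, let $F(d)=(1-\frac x{1+d})^r+(1-\frac x{1-d})_+^r$. For $d<1-x$, the sign of $F'(d)$ is that of
\[
(r-1)\operatorname{artanh}\frac d{1-x}-(r+1)\operatorname{artanh}d .
\]
The nonzero Taylor coefficients of this function change sign at most once, from negative to positive, so the same holds for the function. For $d\ge1-x$, $F$ increases. Hence the supremum of $F$ is at an endpoint of $[0,1]$, which is \eqref{eq:Gamma}.

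Since $g_r(x/2)\ge g_r(x)/2$, we get $\Gamma_{g_r}\ge\min\{g_r,\frac23\}$. By Cauchy--Schwarz,
\[
x_0:=\Et V^2\ge\frac{(\Et V(U-U'))^2}{\Et(U-U')^2}=\frac{2\rho}{1+\rho},
\]
so $g_r(x_0)\ge1-(\frac{1-\rho}{1+\rho})^r\ge1-e^{-2r\rho}$. Now apply \eqref{eq:avg} with $W=|V|$.

\emph{Step 3: the choice of $g$.} We find $g$ as in Step 1, with $g(z)/z$ convex, such that
\begin{equation}\label{eq:choice}
\Gamma_g(x)\ge\frac{rx}{1+\kappa x},\qquad0<x\le x_r .
\end{equation}

If $r\le5/4$, take $g(z)=rz/(1+(r-1)z)$. Then $g\le g_r$ on $[0,1]$ by Bernoulli's inequality. Since $z\mapsto g(x/z)$ is convex, $\Gamma_g=g$.

If $r\ge2$, take $g=g_r$. The function $g(z)/z=r\int_0^1(1-sz)_+^{r-1}\dd s$ is convex. With $\omega=1/(2r)\le\frac14$, we have
\[
\frac{1-x/2}{1-x}\le\frac{1+(1-\omega)^{-2}}2\le4^\omega=2^{1/r},
\]
because the middle expression is log-convex in $\omega$ and the inequality holds at $0$ and $\frac14$. By \eqref{eq:Gamma}, $\Gamma_g(x)=g(x)$. Next, $(1-x)^r\le e^{-z}$ for $z=rx/(1-x/2)\le4/3$. The elementary bound
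\begin{equation}\label{eq:exp}
\frac1{1-e^{-z}}\le\frac1z+\frac12+\frac z{12},\qquad z>0,
\end{equation}
gives $1/g(x)\le\frac1{rx}-\frac1{2r}+\frac{11}{18}\le\frac1{rx}+\frac\kappa r$, which is \eqref{eq:choice}.

If $5/4<r<2$, take $g(z)=(2-r)z+(r-1)g_2(z)$. Then $g\le g_r$ on $[0,1]$ by concavity in $r$. Put $s=r-\frac54$ and $u=1-x$. Concavity of $(1-\frac1{2r})^2$ gives $u\ge0.36+0.27s$. For $0\le d<1$, let $p=xd/(1+d)$ and $q=xd/(1-d)$, so that $x(q-p)=2pq$. Then
\[
g(x-p)+g(x+q)-2g(x)=(2-r)(q-p)-(r-1)\Delta,\qquad\Delta:=(u+p)^2+(u-q)_+^2-2u^2 .
\]
If $q\le u$, then $\Delta=(q-p)(q-p+x-2u)\le(q-p)(x-u)$. If $q>u$ and $\Delta>0$, then $p>0.4u$ and $\Delta\le2p^2=(q-p)(x-2p)$. In all cases,
\[
\Delta\le(q-p)(1-1.8u)_+\le(q-p)(2-r).
\]
Hence $\Gamma_g(x)=g(x)=x(1+(r-1)u)$. Now \eqref{eq:choice} is equivalent to $\kappa(r-1)u\ge r-1-\kappa=s/3$. This holds because
\[
\Bigl(\frac14+\frac{2s}3\Bigr)\Bigl(\frac14+s\Bigr)(0.36+0.27s)-\frac s3\ge0.0225-0.167s+0.3525s^2>0 .
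\]

\emph{Step 4: proof of (ii).} By \eqref{eq:avg} and \eqref{eq:choice}, the assertion holds when $W$ has the sign of $V$ and $|W|\ge|V|$. Observe that
\[
1-x_0=\sum_{l\ge0}\bigl(\E U^l(1-U^2)\bigr)^2\ge(1-\rho)^2,
\]
so $x_0\le x_r$, and $W=V$ gives $rx_0\le(1+\kappa x_0)D_r$. If $x\le x_0$, use $\Et VW\le\sqrt{xx_0}$ and the fact that $\sqrt z/(1+\kappa z)$ increases on $[0,x_r]$. If $x>x_0$, the maximum of $\Et VW$ subject to $|W|\le1$ and $\Et W^2\le x$ is attained at $\operatorname{sgn}(V)\min\{1,\ell|V|\}$ for some $\ell\in[1,\infty]$. This function is covered by the first case.
\end{proof}

\subsection{A test function}
Let $Y,w,k$ be as in Proposition~\ref{prop:one}. Changing the sign of $U$ if necessary, assume $\E Y\le0$. Write $Z_\pm=\max\{\pm Z,0\}$, and put
\[
\mu_\pm=\E Y_\pm,\qquad w_\pm=\E Y_\pm^2,\qquad k_\pm=\E U_\pm Y_\pm,\qquad\sigma=\E U_+=\E U_-,
\]
\[
b=\mu_++\mu_-,\qquad m=\mu_--\mu_+,\qquad j=m+w_+-w_-,\qquad a=\E(|U|-t)_+ .
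\]
Since $|U|\le|Y|\le1$,
\begin{equation}\label{eq:ranges}
\rho\le k\le w\le b\le\sqrt w,\qquad0\le m\le b,\qquad j\le b-w,\qquad k_\pm\le\sigma\le\frac{b-m}2 .
\end{equation}
Both $\sigma-t\mu_\pm$ and $k_\pm-tw_\pm$ equal $\E(U_\pm-t)_+$. Therefore
\begin{equation}\label{eq:ids}
k=tw+a,\qquad\E|U|=tb+a,\qquad a\ge tm,\qquad k_+-k_-=tj .
\end{equation}
Let $Y'$ be obtained from $U'$ in the same way. Our test function is
\[
W:=Y-Y'-Y_+Y'_-+Y_-Y'_+ .
\]
It equals $Y-Y'$ when $YY'\ge0$. Otherwise $|W|=1-(1-|Y|)(1-|Y'|)$. Thus $|W|\le1$.

\begin{lemma}\label{lem:test}
Let $L:=(k_+\mu_-+k_-\mu_+)/k$ and $x:=\Et W^2$. Then
\begin{equation}\label{eq:L}
\Et VW=2k(1-L),\qquad L=\frac b2+\frac{tmj}{2k}\le\frac b2+\frac{mj_+}{2(w+m)} .
\end{equation}
Moreover, there is $h$ with $0\le h\le\min\{(b-m)/2,\ k(1-L)\}$ such that
\begin{equation}\label{eq:x}
\frac x2\le w(1-b)+\frac{w^2}4-mj_++h^2 .
\end{equation}
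In particular, $x\le2w-w^2$.
\end{lemma}

\begin{proof}
By antisymmetry, $\Et VW=\E(U-U')W=2\E UW=2k(1-L)$. The rest of \eqref{eq:L} follows from \eqref{eq:ids}. Put $l_\pm=\E U_\pm Y_\pm^2$. Expanding the square, we find
\begin{align*}
\tfrac12\E W^2&=w-m^2-2(w_+\mu_-+w_-\mu_+)+w_+w_-
=w(1-b)+\frac{w^2}4-\frac{(m+j)^2}4,\\
-\tfrac12\E UU'W^2&=k^2-2l_+k_--2l_-k_++l_+l_- .
\end{align*}
In the first line, $(m+j)^2/4\ge mj_+$. The second expression is decreasing in each $l_\pm\in[0,k_\pm]$, and $l_\pm\ge k_\pm^2/\sigma$ by Cauchy--Schwarz. It is therefore at most $h^2$, where
\[
h:=k-\frac{k_+k_-}\sigma=\sigma-\frac{(\sigma-k_+)(\sigma-k_-)}\sigma\in[0,\sigma].
\]
Chebyshev's association inequality, applied conditionally on $\pm U>0$, gives $\sigma\mu_\pm\le k_\pm\,\mathbb P(\pm U>0)$. Hence $kL\le k_+k_-/\sigma$, that is, $h\le k(1-L)$. Finally, $h\le\min\{b/2,w\}$ and $b\ge w$ imply $wb-h^2\ge3w^2/4$. This gives $x\le2w-w^2$.
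\end{proof}

We also need an inequality between real numbers, proved in Section~\ref{sec:elem}. Put $q_0:=\sqrt{5/8}$.

\begin{lemma}\label{lem:elem}
Let $r\ge1$ and $0<w\le1/(2r)$. Suppose that $0\le m\le b\le\sqrt w$, $\;0\le j\le b-w$, and
\[
0\le L\le\frac b2+\frac{mj}{2(w+m)},\qquad
0\le h\le\min\Bigl\{\frac{b-m}2,\ q_0w(1-L)\Bigr\}.
\]
Put $X=1-b+w/4-mj/w+h^2/w$. Then $L<1$ and
\[
1+2w\kappa(r)X\le C(rw)(1-L).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
(a) Put $v=rw\le\frac12$ and $q=k/w\le1$. We must show that $D_r\ge2vq/C(v)$.

Suppose first that $q\ge q_0$. By Cauchy--Schwarz, $\rho\ge k^2/w=q^2w$. Also $2vq/C(v)\le c<\frac23$. By Lemma~\ref{lem:sym}(i) and \eqref{eq:exp}, it suffices to check that
\[
qC(v)\ge1+vq^2+\tfrac13v^2q^4 .
\]
The difference is concave in each variable separately, so only the corners of $[0,\frac12]\times[q_0,1]$ matter. The inequality holds at all four. The closest is $(\frac12,q_0)$, where the left side exceeds $1.349$ and the right side is below $1.346$.

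Suppose now that $q<q_0$. We have $\rho\le w\le1/(2r)$ and $x\le2w-w^2\le x_r$. Lemma~\ref{lem:sym}(ii), Lemma~\ref{lem:test}, and Lemma~\ref{lem:elem} (with $j_+$ in place of $j$) give
\[
2rk(1-L)\le(1+\kappa x)D_r\le C(v)(1-L)D_r .
\]

(b) Put $y=\sqrt w$, and note that $0\le\delta\le2c-1<\frac15$. By \eqref{eq:ranges} and \eqref{eq:L},
\[
\tfrac12D_1\ge\tfrac12\Et VW\ge k(1-b/2)-tm(b-w)/2 .
\]
In view of \eqref{eq:ids}, it suffices to prove that
\[
\delta(tb+a)+(1-\delta)\bigl[(tw+a)(1-b/2)-tm(b-w)/2\bigr]-c(tw+a)\ge0 .
\]
The coefficient of $b$ is at most $t(\delta-(1-\delta)/4)<0$, so we may take $b=y$. The coefficient of $a$ is then
\[
\gamma:=1-c-\tfrac12(1-\delta)y=\tfrac12(1-y)(2-2c-cy)\ge0,
\]
so we may take $a=tm$. What remains is affine in $m\in[0,y]$. At $m=0$ it is at least $tw\gamma\ge0$. At $m=y$ it equals $ty(1+\delta-c(1+y))=0$.
\end{proof}

\subsection{The elementary inequality}\label{sec:elem}

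\begin{proof}[Proof of Lemma~\ref{lem:elem}]
Put $y=\sqrt w$. The upper bound on $L$ is largest when $m=b=y$ and $j=y-w$, so $L\le y/(1+y)$. With \eqref{eq:C}, this settles $r=1$.

Both sides of the desired inequality are affine in $r$ on either side of $5/4$. It remains to treat $r=1/(2w)$, and also $r=5/4$ when $w\le2/5$.

For $w\le1/4$, the case $r=5/4$ needs no separate estimate. Indeed, if $\frac43X\ge(1-L)/\sqrt2$, the right side minus the left side is nonincreasing for $r\ge5/4$, so this case follows from $r=1/(2w)$. Otherwise,
\[
C(5w/4)(1-L)-\tfrac12wX\ge C(7w/8)(1-L)\ge\frac{C(7w/8)}{1+y}\ge1,
\]
where the last step uses $y\le\frac12$.

From now on, write $C=C(rw)$ and $\theta=2w\kappa(r)$. We must prove $CL+\theta X\le C-1$ in the following two cases.

\emph{Case I: $r=1/(2w)$ and $w\le0.36$.} Here $C=1+1/\sqrt2$ and $\theta=(4-7w)/6$. Use $h^2/w\le\frac58w(1-L)^2$. Since $CL+\frac58\theta w(1-L)^2$ increases with $L$, we may replace $L$ by its upper bound, which is at least $b/2$. This gives
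\[
CL+\theta X\le\frac{Cb}2+\theta\Bigl(1-b+\frac w4+\frac{5w}8\Bigl(1-\frac b2\Bigr)^2\Bigr)
+j\Bigl(\frac{Cm}{2(w+m)}-\frac{\theta m}w\Bigr).
\]
The sum of the first two terms increases with $b$, because $\theta(1+5w/8)<C/2$. The maximum of the last bracket over $m\ge0$ is $(\sqrt{C/2}-\sqrt\theta)^2$. Moreover, $0<\sqrt{C/2}-\sqrt\theta\le0.108+0.888w$, by convexity and a check at $w=0$ and $w=0.36$. Taking $b=y$ and $j=y-w$, we obtain
\begin{align*}
C-1-CL-\theta X
&\ge\frac1{\sqrt2}-\frac{Cy}2-\frac{4-7y^2}6\Bigl(1-\frac y2\Bigr)^2\Bigl(1+\frac{5y^2}8\Bigr)-y(1-y)(0.108+0.888y^2)^2\\
&\ge0.0404-0.1986y+0.5949y^2-0.9419y^3+1.1084y^4-1.5178y^5+0.9708y^6 .
\end{align*}
Substitute $y=0.6z$ with $z\in[0,1]$. In the basis $\binom6lz^l(1-z)^{6-l}$, $l=0,\dots,6$, the coefficients of the last polynomial exceed
\[
0.040,\quad0.020,\quad0.014,\quad0.013,\quad0.015,\quad0.010,\quad0.002,
\]
respectively. The polynomial is therefore positive.

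\emph{Case II: either $r=1/(2w)$ and $0.36\le w\le0.5$, or $r=5/4$ and $0.25\le w\le0.4$.} Here $\theta\le\frac14$ and $C\ge\frac32$. Use $h^2/w\le\frac12q_0(y-m)(1-L)$. Replacing $L$ by its upper bound as before, and then increasing $b$ to $y$, we get
\[
CL+\theta X\le C\Bigl(\frac y2+\frac{mj}{2(w+m)}\Bigr)
+\theta\Bigl(1-y+\frac w4-\frac{mj}w+\frac{q_0}2(y-m)\Bigl(1-\frac y2\Bigr)\Bigr).
\]
The right side is affine in $j\in[0,y-w]$. At $j=0$ it is largest when $m=0$, and then it does not depend on $j$. So we may take $j=y-w$. Write $m=(1-u)y$ with $0\le u\le1$. After multiplication by $1+y$, the desired inequality becomes
\begin{equation}\label{eq:u}
\alpha+\frac{\beta u}{1+y-u}\ge(1+y)\theta Zu,
\end{equation}
where
\[
\alpha=C-(1+y)\Bigl(1+\frac{\theta w}4\Bigr),\qquad
\beta=\frac{Cw(1-y)}2,\qquad
Z=1-y+\frac{q_0}2\,y\Bigl(1-\frac y2\Bigr).
\]
For $y\ge0$, the quartic $(1+y)^2Z$ has its maximum at $y=0.5307\ldots$, and this maximum is below $1.461$. If $\alpha\ge0$ and $u>0$, then Cauchy--Schwarz gives $\alpha/u+\beta/(1+y-u)\ge(\sqrt\alpha+\sqrt\beta)^2/(1+y)$. Thus \eqref{eq:u} follows from
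\begin{equation}\label{eq:ab}
\alpha\ge0\qquad\text{and}\qquad(\sqrt\alpha+\sqrt\beta)^2\ge1.461\,\theta .
\end{equation}

For $0.46\le w\le0.5$, we have $\theta=1-2w$ and
\[
\alpha=\theta\Bigl(\frac1{2y+\sqrt2}-\frac{(1+y)w}4\Bigr)\ge0,\qquad\beta\ge\frac18>1.461\,\theta .
\]
For $w\le0.46$, the bound $y\le0.31+w/1.24$ gives
\[
\alpha\ge\alpha_0:=C-1.31-\frac w{1.24}-\eta\theta,
\]
with $\eta=0.164$ when $w\le0.4$ and $\eta=0.194$ when $0.4\le w\le0.46$. The remaining pairs $(w,rw)$ form three segments, which join the third row of the following table to the other three rows. The third row is computed with the larger value of $\eta$.
\[
\begin{array}{cc|cc|cc}
w&rw&\alpha_0\ge&\beta\ge&(\sqrt{\alpha_0}+\sqrt\beta)^2\ge&1.461\,\theta\le\\ \hline
0.25&5/16&0.042&0.098&0.268&0.183\\
0.36&1/2&0.066&0.122&0.367&0.361\\
0.40&1/2&0.0357&0.125&0.294&0.293\\
0.46&1/2&0.010&0.126&0.206&0.117
\end{array}
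\]
Along each segment, $\theta$ and $\alpha_0$ are affine in $w$, and $\beta$ is concave. The function $(\sqrt\alpha+\sqrt\beta)^2$ is jointly concave and increasing. Hence \eqref{eq:ab} extends from the endpoints to the segments.
\end{proof}

\section{Examples and applications}

\subsection{Extremal examples}\label{sec:sharp}
For the lower constant, take
\[
\bP=\Ber(\varepsilon)\otimes\Ber(0),\qquad\bQ=\Ber(0)\otimes\Ber(\varepsilon).
\]
Then $\TV(\bP,\bQ)=\varepsilon$. Each $|U_i|$ equals $1$ with probability $\varepsilon/2$, and $\varepsilon/(2-\varepsilon)$ otherwise. It follows that
\[
A=\varepsilon\Bigl(\frac1{\sqrt2}+\sqrt{1-\varepsilon+\varepsilon^2/2}\Bigr),
\]
so $\TV(\bP,\bQ)/A\to2-\sqrt2$ as $\varepsilon\downarrow0$.

For the upper constant, take $P_i=\Ber(2\varepsilon/n)$ and $Q_i=\Ber(0)$ with $n\ge2$. As $n\to\infty$, $\TV(\bP,\bQ)\to1-e^{-2\varepsilon}$. Each $U_i$ equals $1$ with probability $\varepsilon/n$, and $-\varepsilon/(n-\varepsilon)$ otherwise. Let $Y_i$ be $U_i/\tau$ clipped to $[-1,1]$, so that $\sum_i\E Y_i^2=1$. By Cauchy--Schwarz,
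\[
K=\sum_i\E U_iY_i\le\varepsilon+\frac{\varepsilon\sqrt n}{n-\varepsilon}.
\]
Letting $n\to\infty$ and then $\varepsilon\downarrow0$, we see from \eqref{eq:goal} that $\TV(\bP,\bQ)/K\to2$.

Since $A\le K$, these two examples prove optimality in both Theorem~\ref{thm:score} and Theorem~\ref{thm:proxy}. \qed

\subsection{The Marcinkiewicz--Zygmund inequality}
For symmetric summands, the best lower constant in the $L^1$ Marcinkiewicz--Zygmund inequality is Szarek's constant $1/\sqrt2$; see~\cite{Szarek,Ferger}. For general centered summands, the usual symmetrization argument gives the lower constant $1/(2\sqrt2)$ and the upper constant $2$; see, for example,~\cite{Khom}. We do not know of an earlier determination of the optimal lower constant.

\begin{corollary}
If $Z_1,\dots,Z_n$ are independent, integrable and centered, then
\[
\E\Bigl|\sum_iZ_i\Bigr|\ge(2-\sqrt2)\,\E\Bigl(\sum_iZ_i^2\Bigr)^{1/2},
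\]
and the constant is optimal.
\end{corollary}

\begin{proof}
By approximation in $L^1$, we may assume that the $Z_i$ are bounded. For small $\varepsilon>0$, let $P_i$ and $Q_i$ have densities $1\pm\varepsilon z$ with respect to the law of $Z_i$. The scores are then $\varepsilon Z_i$, and $\TV(\bP,\bQ)=\varepsilon\,\E|\sum_iZ_i|+O(\varepsilon^3)$. Apply Theorem~\ref{thm:score} and let $\varepsilon\downarrow0$.

For optimality, take $Z_1=B_1-p$ and $Z_2=p-B_2$, with independent $B_1,B_2\sim\Ber(p)$. The ratio of the two expectations is $2/(\sqrt2+2\sqrt{p^2+(1-p)^2})$, which tends to $2-\sqrt2$ as $p\downarrow0$.
\end{proof}

\subsection{Tensorization and homogenization}
We obtain explicit constants in two inequalities of Kontorovich~\cite{Ktens,Khom}. The second constant below, $1-1/\sqrt2=0.2928\ldots$, improves the value $0.1489$ of~\cite{Khom}. We do not claim that these two constants are optimal.

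\begin{corollary}
We have
\[
\TV(\bP,\bQ)\ge(2-\sqrt2)\min\Bigl\{1,\Bigl(\sum_i\TV(P_i,Q_i)^2\Bigr)^{1/2}\Bigr\}.
\]
If all marginals live on the same space, and $\bar P=\frac1n\sum_iP_i$, $\bar Q=\frac1n\sum_iQ_i$, then
\[
\TV(\bP,\bQ)\ge\Bigl(1-\frac1{\sqrt2}\Bigr)\TV(\bar P^{\otimes n},\bar Q^{\otimes n}).
\]
\end{corollary}

\begin{proof}
The first bound follows from Theorem~\ref{thm:score}, since $A\ge(\sum_i(\E|U_i|)^2)^{1/2}$ by Jensen's inequality.

For the second, we use the lifting from~\cite{Khom}. Let $\Lambda_P$ be the law of $(I,X)$, where $I$ is uniform on $\{1,\dots,n\}$ and $X\sim P_I$. Define $\Lambda_Q$ likewise. The law of the score of this pair is the average of the laws of the $U_i$. Hence $(\Lambda_P^{\otimes n},\Lambda_Q^{\otimes n})$ has the same proxy $K$ as $(\bP,\bQ)$. Forgetting $I$ and applying Theorem~\ref{thm:proxy} twice, we get
\[
\TV(\bar P^{\otimes n},\bar Q^{\otimes n})\le\min\{1,2K\}\le\frac2c\,\TV(\bP,\bQ).\qedhere
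\]
\end{proof}

\begin{remark}[Independence is necessary]
For dependent sequences, one can form the scores from the conditional laws given the past, and sample from their midpoints step by step. The lower bound then fails for every positive constant.

To see this, let $\bQ$ be uniform on $\{0,1\}^n$, let $\varepsilon=2^{-n}$, and let $\bP=(1-\varepsilon)\bQ+\varepsilon\delta_{(1,\dots,1)}$. Then $\TV(\bP,\bQ)\le\varepsilon$. After $i-1$ ones, $\bP$ gives the next zero probability $(1-s_i)/2$, where $s_i\ge\varepsilon2^{i-2}$. Under the midpoint process, the first zero appears at time $i$ with probability at least $2^{-i-1}$, and then $|U_i|\ge s_i/2$. Summing over $i$ gives $A\ge n\varepsilon/16$.
\end{remark}

\end{document}
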